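\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ho}{\hat\omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\begin{center}
{\Large\bf UNIQUENESS FOR THE\\[4pt] FU-YAU HESSIAN EQUATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Phong, Picard and Zhang solved the $k$-th Fu-Yau Hessian equation on a compact
K\"ahler $n$-fold for each large normalization $M$. They proved uniqueness among
functions which are large everywhere and have small rescaled complex Hessian. We
remove these two restrictions. If $k\le3$ or $k=n-1$, and hence for all $k$ when
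$n\le5$, their solution is the only elliptic $C^2$ solution, even if degenerate
ellipticity is allowed. For arbitrary $k$ and $n$, it is the only solution whose
ellipticity constant exceeds a threshold tending to $0$ as $M\to\infty$, and the
only one satisfying a natural positivity condition. We also find the optimal order
of its estimates in terms of $M$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to study the uniqueness of solutions to the equations
\begin{equation}\label{forms}
\ddb\Big\{\frac{e^{ku}}{k}\ho+\alpha'e^{(k-\gamma)u}\rho\Big\}\wedge\ho^{n-2}
+\frac{\alpha'}{k+1}\binom{n-1}{k}(\ddb u)^{k+1}\wedge\ho^{n-k-1}
=\frac{\mu}{n}\,\ho^n .
\end{equation}
These are the Fu-Yau Hessian equations of Phong, Picard and Zhang \cite{PPZ},
written with the conventions of \cite[Section 2]{PPZ}. The manifold $(X,\ho)$ is
compact, connected and K\"ahler, of dimension $n\ge2$ and volume $1$. The remaining
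data are an integer $1\le k\le n-1$, real numbers $\gamma>0$ and $\alpha'\neq0$, a
smooth real $(1,1)$-form $\rho$, and a smooth real function $\mu$ with
$\int_X\mu\,\ho^n=0$. Solutions are normalized by
\begin{equation}\label{norm}
\int_Xe^u\,\ho^n=M .
\end{equation}

The case $k=1$, $\gamma=2$ is the equation obtained by Fu and Yau from the
Hull-Strominger system. They solved it for $n=2$ in \cite{FY1,FY2}. In higher
dimensions it was solved for $\alpha'<0$ in \cite{PPZneg}, and for both signs of
$\alpha'$ in \cite{CHZ1} and \cite{PPZ}. For general $k$, the main theorem of
\cite{PPZ} states that for large $M$ the problem \eqref{forms}, \eqref{norm} has
exactly one smooth solution in the set
\[
\Upsilon_k=\big\{u\in C^2(X,\R):\ e^{-\gamma u}<\delta_0,\ \
|\alpha'|\,|e^{-u}\ddb u|^k_{\ho}<\tau_0\big\},
\]
where $\delta_0$ and $\tau_0$ are small constants.

It is natural to ask whether there are elliptic solutions outside $\Upsilon_k$. For
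the Fu-Yau equation with $\alpha'<0$, Chu, Huang and Zhu \cite{CHZ2} proved
uniqueness in the cone $\Gamma_2$, and monotone dependence on the normalization,
when $\|e^{-u}\|_{L^n}$ is prescribed and small. They use the fact that this
equation can be written as a concave $\sigma_2$ equation. Our interest is mainly in
the range $k\ge2$, where no such form is available and where we know of no
uniqueness result beyond that of \cite{PPZ}.

To state our result, we identify real $(1,1)$-forms with Hermitian endomorphisms by
means of $\ho$. As in \cite{PPZ}, consider the $(k,k)$-form
\begin{equation}\label{chi}
\chi_u=\ho^k+\alpha'(k-\gamma)e^{-\gamma u}\rho\wedge\ho^{k-1}
+\alpha'\binom{n-1}{k}(e^{-u}\ddb u)^k .
\end{equation}
Define a Hermitian endomorphism $F_u$ by requiring that
\[
\tr(F_uS)\,\ho^n=n\,\chi_u\wedge\ho^{n-k-1}\wedge S
\]
for all real $(1,1)$-forms $S$. Up to a positive factor, the principal part of the
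linearization of \eqref{forms} at $u$ is $h\mapsto\tr(F_u\,\ddb h)$. We call
$u\in C^2(X,\R)$ \emph{elliptic} if $F_u\ge0$ on $X$, so degeneracy is allowed. For
a real $(p,p)$-form $\Theta$, we write $\Theta\ge0$ if
$\Theta\wedge\bigwedge_{j=1}^{n-p}(i\xi_j\wedge\bar\xi_j)\ge0$ for all
$(1,0)$-covectors $\xi_j$. Thus $u$ is elliptic if and only if
$\chi_u\wedge\ho^{n-k-1}\ge0$.

\begin{theorem}\label{main}
Let $\gamma'=\min\{k,\gamma\}$. There are constants $M_0,K>0$, depending only on
$(X,\ho)$, $k$, $\gamma$, $\alpha'$, $\rho$ and $\mu$, such that the following hold
for $M\ge M_0$.
\begin{enumerate}
\item[\rm(i)] The problem \eqref{forms}, \eqref{norm} has a smooth elliptic solution
$u_M$. It satisfies $\partial u_M/\partial M>0$, and for every $m$,
\begin{equation}\label{scale}
\|u_M-\log M\|_{C^m(X,\ho)}=O(M^{-\gamma'})\qquad\text{as }M\to\infty.
\end{equation}
\item[\rm(ii)] If $k\le3$ or $k=n-1$, then $u_M$ is the only elliptic $C^2$ solution
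of \eqref{forms}, \eqref{norm}. In particular this holds for every $k$ when
$n\le5$.
\item[\rm(iii)] For any $k$ and $n$, an elliptic $C^2$ solution $u$ of
\eqref{forms}, \eqref{norm} is equal to $u_M$ as soon as one of the following
conditions holds on $X$:
\begin{enumerate}
\item[\rm(a)] $F_u\ge KM^{-\gamma'}I$;
\item[\rm(b)] $F_u\le K^{-1}M^{1+\gamma'}I$;
\item[\rm(c)] $k\le n-2$ and $\chi_u\wedge\ho^{n-k-2}\ge0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

By \cite[Lemma 2]{PPZ}, every $u\in\Upsilon_k$ satisfies
$(1-2^{-6})I\le F_u\le(1+2^{-6})I$, and by \eqref{scale} we have
$u_M\in\Upsilon_k$ for large $M$. So Theorem \ref{main} contains the main theorem
of \cite{PPZ} for every $k$, and $u_M$ is the solution constructed there. No lower
bound on $u$, and no bound on its gradient or on its Hessian, is assumed in (ii) or
(iii). Condition (c) differs from ellipticity by one power of $\ho$. Together with
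(ii), it shows that $u_M$ is the only solution with $\chi_u\ge0$, for all $k$ and
$n$. The estimate \eqref{scale} improves the bound $e^{-u}|\ddb u|\le CM^{-1/2}$ of
\cite[Theorem 2]{PPZ} to $CM^{-1-\gamma'}$, which is optimal by \eqref{expansion}
below.

When $4\le k\le n-2$, we do not prove that ellipticity alone implies uniqueness. A
second elliptic solution would have to violate (a), (b) and (c). We return to this
point in Section \ref{remaining}.

\smallskip

We describe next how the proof differs from the earlier ones. For $k\ge2$, the
Hessians allowed by the condition $F_u\ge0$ at a point where $u$ is large form a
set which is not convex, and which contains all matrices of rank one. The equation
satisfied by the difference of two elliptic solutions may therefore fail to be
elliptic. Instead of deriving a priori estimates for the derivatives of an
arbitrary solution $u$, we compare $u$ with the family $\{u_M\}$, whose Hessians
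are very small.

The first step is to show that ellipticity and \eqref{norm} already force
$u=\log M+O(M^{-\gamma'})$. For this we localize the integral identity of
\cite[Section 3]{PPZ} between two level sets of $u$, and apply the isoperimetric
method of Maz'ya and Talenti \cite{Ta}.

For (ii), (b) and (c), we use the classical device of sliding a family of solutions
until it touches $u$. The new point is algebraic: at a contact point the two complex
Hessians must agree, although the operator is not monotone between them.

For (a), we prove an $L^2$ estimate for the difference of the two Hessians which
requires only a lower bound on the symbol of one solution. It comes from an
identity among the Newton tensors, whose basic properties go back to Reilly
\cite{R}. The way we subtract Taylor polynomials from null Lagrangians is in the
spirit of uniqueness proofs in polyconvex elasticity \cite{DST,SS}.

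\section{Proof of Theorem 1: Reduction to Three Estimates}

Integrals of functions are taken with respect to $\ho^n$. We write $H_f$ for the
endomorphism associated with $\ddb f$, and set $\Delta f=\tr H_f$ and
$|A|^2=\tr A^2$. Let $\sigma_j(A)$ be the $j$-th elementary symmetric function of
the eigenvalues $\lambda$ of $A$, with $\sigma_0=1$, and $\sigma_j=0$ when $j$
exceeds the number of variables. The Newton tensors are defined by
$\frac{d}{dt}\sigma_{j+1}(A+tS)|_{t=0}=\tr(T_j(A)S)$. If $A$ is diagonal, then
$T_j(A)$ is diagonal with entries $\sigma_j(\lambda|i)$. Here $(\lambda|i)$ and
$(\lambda|il)$ denote $\lambda$ with the indicated entries deleted. It follows that
\begin{equation}\label{newton}
\begin{gathered}
T_j(A)A=\sigma_{j+1}(A)I-T_{j+1}(A),\\
\tr T_j(A)=(n-j)\sigma_j(A),\qquad \tr(T_j(A)A)=(j+1)\sigma_{j+1}(A).
\end{gathered}
\end{equation}

Define the operator $L_\rho$ and the Hermitian endomorphism $a$ by
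\[
(L_\rho f)\,\ho^n=n\,\ddb(f\rho)\wedge\ho^{n-2},\qquad
\tr(aS)\,\ho^n=n\,\rho\wedge S\wedge\ho^{n-2}.
\]
Then
\begin{equation}\label{F}
F_u=E_u+\alpha'e^{-ku}T_k(H_u),\qquad E_u=I+\alpha'(k-\gamma)e^{-\gamma u}a ,
\end{equation}
and \eqref{forms} has the form
\begin{equation}\label{nondiv}
\tr(E_uH_u)+\alpha'e^{-ku}\sigma_{k+1}(H_u)=\Psi(x,u,du)
\end{equation}
for a smooth function $\Psi$. In terms of $\varphi=u-\log M$, the problem
\eqref{forms}, \eqref{norm} becomes
\begin{equation}\label{scaled}
\frac1k\Delta e^{k\varphi}+\alpha'M^{-\gamma}L_\rho e^{(k-\gamma)\varphi}
+M^{-k}\big(\alpha'\sigma_{k+1}(H_\varphi)-\mu\big)=0,\qquad \int_Xe^\varphi=1 .
\end{equation}
Throughout, $\ep=M^{-\gamma'}$. The letters $c$ and $C$ denote positive constants
which depend only on the data, and not on $u$, $M$ or $K$.

Theorem \ref{main} will be deduced from the following three results.

\begin{theorem}\label{uniform}
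If $M$ is sufficiently large, every elliptic $C^2$ solution of \eqref{forms},
\eqref{norm} satisfies $|u-\log M|\le C\ep$.
\end{theorem}

\begin{theorem}\label{contact}
There exists $\delta>0$, depending only on $n$, with the following property. Let
$\kappa=\pm1$, and let $A,B,E$ be Hermitian $n\times n$ matrices with
$|B|\le\delta$, $|E-I|\le\delta$, $A\ge B$, and
\begin{equation}\label{contacthyp}
\tr(EA)+\kappa\sigma_{k+1}(A)=\tr(EB)+\kappa\sigma_{k+1}(B),\qquad
E+\kappa T_k(A)\ge0 .
\end{equation}
Let $\lambda$ be the eigenvalues of $A$. Then $A=B$ in each of the following cases:
\begin{enumerate}
\item[\rm(1)] $k\le2$, or $k=n-1$, or $k=3$ and $\kappa=-1$;
\item[\rm(2)] $|B|\,|T_k(A)|\le\delta$;
\item[\rm(3)] $\kappa\sigma_k(\lambda|ij)\ge-1$ for all $i\ne j$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{integral}
Let $\kappa=\pm1$ and $f,g\in C^2(X,\R)$. Set $A=H_f$, $B=H_g$, $W=A-B$, and
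\[
r=\tr W+\kappa\big(\sigma_{k+1}(A)-\sigma_{k+1}(B)\big).
\]
Suppose that $|B|\le\beta$ and $I+\kappa T_k(A)\ge\theta I$ on $X$, for constants
$\beta\le1$ and $\theta\ge0$. Then
\[
\theta\,\|W\|_{L^2}\le C_n\big(\|r\|_{L^2}+\beta\|W\|_{L^2}\big),
\]
where $C_n$ depends only on $n$.
\end{theorem}

\subsection{The family $u_M$}

We use the implicit function theorem at $M=\infty$, as is done for the
Hull-Strominger system in \cite{LY,CPY}. Replace $M^{-\gamma}$ and $M^{-k}$ in
\eqref{scaled} by independent parameters $t_1$ and $t_2$. By Stokes' theorem, the
left side of the first equation has integral zero. So for each $m\ge1$ the two left
sides in \eqref{scaled} define a smooth map
\[
C^{m+2,1/2}(X)\times\R^2\longrightarrow
\Big\{h\in C^{m,1/2}(X):\int_Xh=0\Big\}\times\R .
\]
It sends the origin to $(0,1)$. Its derivative in $\varphi$ at the origin is the
isomorphism $h\mapsto(\Delta h,\int_Xh)$. We obtain solutions $\Phi(t_1,t_2)$ which
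depend smoothly on small $(t_1,t_2)$, with $\Phi(0,0)=0$. By local uniqueness, the
maps $\Phi$ for two values of $m$ agree near the origin. Take $m=1$ and set
\[
v_M=\Phi(M^{-\gamma},M^{-k}),\qquad u_M=\log M+v_M .
\]
Then \eqref{scale} holds, and $M\,\partial u_M/\partial M=1+O(\ep)>0$. Since
$F_{u_M}\to I$ uniformly, $u_M$ is strictly elliptic for large $M$, and it is smooth
by the Schauder theory. This proves (i). Substituting \eqref{scale} in
\eqref{scaled} gives
\begin{equation}\label{expansion}
\Delta u_M=M^{-k}\mu-\alpha'M^{-\gamma}L_\rho1+O(\ep^2),
\end{equation}
so the exponent in \eqref{scale} cannot be improved for general $\rho$ and $\mu$.

In the rest of this section, $u$ is an elliptic $C^2$ solution of \eqref{forms},
\eqref{norm}. The constant $K$ is chosen large first, and then $M_0$.

\subsection{Uniqueness in the cases (ii), (b) and (c)}

By Theorem \ref{uniform} and \eqref{scale}, we have $u_{M/2}<u<u_{2M}$. Put
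$\nu=-\sgn\alpha'$. If $\nu=1$, let $N$ be the largest number in $[M/2,2M]$ with
$u_N\le u$. If $\nu=-1$, let $N$ be the smallest number in this interval with
$u_N\ge u$. In both cases the function
\[
w=\nu(u-u_N)
\]
is nonnegative and vanishes somewhere.

Let $x$ be any zero of $w$. At $x$ we have $u=u_N$, $du=du_N$ and $H_w\ge0$. Define,
at this point,
\[
A=\nu|\alpha'|^{1/k}e^{-u}H_u,\qquad B=\nu|\alpha'|^{1/k}e^{-u}H_{u_N},\qquad
E=E_u,\qquad \kappa=\nu^k\sgn\alpha' .
\]
Then $A\ge B$, and $E+\kappa T_k(A)=F_u\ge0$ by \eqref{F}. The right side of
\eqref{nondiv} takes the same value at $x$ for $u$ and for $u_N$. Multiplying by
$\nu|\alpha'|^{1/k}e^{-u}$, we obtain the equality in \eqref{contacthyp}. Moreover
\[
|B|\le CM^{-1-\gamma'}\le\delta,\qquad |E-I|\le CM^{-\gamma}\le\delta .
\]

We check that one of the cases of Theorem \ref{contact} occurs. Our choice of $\nu$
gives $\kappa=-1$ for odd $k$, so under the hypothesis of (ii) we are in case (1).
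Under (b),
\[
|B|\,|T_k(A)|\le CM^{-1-\gamma'}\big(1+K^{-1}M^{1+\gamma'}\big)\le\delta
\]
for large $K$ and $M$, which is case (2). Under (c), choose a unitary coframe
$\xi_1,\dots,\xi_n$ which diagonalizes $A$, and wedge $\chi_u\wedge\ho^{n-k-2}$ with
$(i\xi_p\wedge\bar\xi_p)\wedge(i\xi_q\wedge\bar\xi_q)$, where $p\ne q$. By
\eqref{chi},
\[
1+O(M^{-\gamma})+\frac{n-1}{n-1-k}\,\kappa\sigma_k(\lambda|pq)\ge0 .
\]
Since $\frac{n-1}{n-1-k}>1$, we are in case (3) when $M$ is large.

Hence $H_u=H_{u_N}$ at $x$. Subtract the equations \eqref{nondiv} for $u$ and
$u_N$, and integrate the linearization along the segment joining these two
functions. This gives a homogeneous linear equation for $w$ with continuous
coefficients. Its leading coefficient at $x$ is $F_{u_N}(x)>0$, so it is uniformly
elliptic near $x$. Because $w\ge0$, the strong maximum principle applies whatever
the sign of the zeroth order coefficient, and $w\equiv0$ near $x$. The zero set of
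$w$ is therefore open, closed and nonempty. Thus $u=u_N$, and $N=M$ by
\eqref{norm}.

\subsection{Uniqueness in the case (a)}

Now let $\varphi=u-\log M$, $v=v_M$ and $w=\varphi-v$. By Theorem \ref{uniform} and
\eqref{scale},
\begin{equation}\label{small}
\|\varphi\|_{C^0}+\|w\|_{C^0}+\|v\|_{C^2}\le C\ep .
\end{equation}
The first equation in \eqref{scaled} can be written as
$\Delta\varphi+\alpha'M^{-k}\sigma_{k+1}(H_\varphi)=R(\varphi)$, where
\[
R(\varphi)=M^{-k}\mu-(e^{k\varphi}-1)\Delta\varphi-ke^{k\varphi}|\partial\varphi|^2
-\alpha'M^{-\gamma}L_\rho e^{(k-\gamma)\varphi}.
\]
The same equation holds for $v$. Expanding $\varphi=v+w$ and using \eqref{small}, we
find
\begin{equation}\label{Rpoint}
|R(\varphi)-R(v)|\le C\ep\big(|H_w|+|\nabla w|+|w|\big)+C|\nabla w|^2 .
\end{equation}

We estimate the right side in $L^2$. Let $\bar w=\int_Xw$. The standard estimate for
the Laplacian gives $\|w-\bar w\|_{W^{2,2}}\le C\|H_w\|_{L^2}$. The normalization
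gives $\int_Xhw=0$, where $h=\int_0^1e^{v+sw}ds$ lies between $\frac12$ and $2$.
Hence $|\bar w|\le4\|w-\bar w\|_{L^2}$, and
\[
\|w\|_{W^{2,2}}\le C\|H_w\|_{L^2}.
\]
Next,
\[
\int_X|\nabla w|^4=-\int_Xw\operatorname{div}(|\nabla w|^2\nabla w)
\le C\ep\,\|\nabla w\|_{L^4}^2\|\nabla^2w\|_{L^2},
\]
so $\|\nabla w\|^2_{L^4}\le C\ep\|H_w\|_{L^2}$. Therefore \eqref{Rpoint} implies
\begin{equation}\label{RL2}
\|R(\varphi)-R(v)\|_{L^2}\le C\ep\|H_w\|_{L^2}.
\end{equation}

We apply Theorem \ref{integral} with $\kappa=\sgn\alpha'$, $f=\ell\varphi$ and
$g=\ell v$, where $\ell=|\alpha'|^{1/k}/M$. Then $W=\ell H_w$ and
$r=\ell(R(\varphi)-R(v))$, and we may take $\beta=C\ep$. By \eqref{F},
\eqref{small} and (a),
\[
I+\kappa T_k(A)=e^{k\varphi}F_u+(I-e^{k\varphi}E_u)\ge\Big(\frac K2-C\Big)\ep I
\ge\frac K4\ep I
\]
when $K$ is large. Theorem \ref{integral} and \eqref{RL2} give
$K\ep\|H_w\|_{L^2}\le C\ep\|H_w\|_{L^2}$. If $K>C$, then $H_w=0$, and so $w=0$.

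This proves Theorem \ref{main}, given Theorems \ref{uniform}, \ref{contact} and
\ref{integral}.

\section{The Uniform Estimate}

In this section we prove Theorem \ref{uniform}. No lower bound for $u$ is assumed,
so $E_u$ could a priori be indefinite on part of $X$. For this reason we use the
equation only on the set where $\varphi=u-\log M$ lies between $-1$ and $1$.

Let $\psi$ solve $\Delta\psi=\mu$, and let
$P=i\partial\varphi\wedge\bar\partial\varphi\ge0$. Multiply \eqref{forms} by
$nM^{-k}h(\varphi)$, where $h\in C^1(\R)$, and integrate by parts once. Using
\eqref{F}, we obtain
\begin{multline}\label{flux}
\int_Xh'(\varphi)\,e^{k\varphi}\tr\Big(\frac{kE_u+F_u}{k+1}\,P\Big)\ho^n\\
=n\int_Xh'(\varphi)\,i\partial\varphi\wedge
\Big\{M^{-k}\bar\partial\psi\wedge\ho
-\alpha'M^{-\gamma}e^{(k-\gamma)\varphi}\bar\partial\rho\Big\}\wedge\ho^{n-2}.
\end{multline}
The integration by parts formulas used here involve at most two derivatives of
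$\varphi$, so they extend from smooth functions to $C^2$ functions by
approximation. By dominated convergence, we may take for $h'$ the indicator function
of an interval $(s_1,s_2)\subset(-1,1)$.

Let $\Omega=\{s_1<\varphi<s_2\}$. For large $M$ we have $E_u\ge\frac12I$ on
$\Omega$, and hence $(kE_u+F_u)/(k+1)\ge\frac14I$ there. Thus \eqref{flux} gives
$\int_\Omega|\nabla\varphi|^2\le C\ep\int_\Omega|\nabla\varphi|$. By the
Cauchy-Schwarz inequality,
\begin{equation}\label{slab}
\int_\Omega|\nabla\varphi|\le C\ep\operatorname{Vol}(\Omega).
\end{equation}

Let $V(s)=\operatorname{Vol}\{\varphi<s\}$ and
$\mathcal I(t)=\min\{t,1-t\}^{1-\frac1{2n}}$. The isoperimetric inequality on $X$
says that a set of volume $t$ has perimeter at least $c\,\mathcal I(t)$. By the
coarea formula and \eqref{slab},
\[
\int_{s_1}^{s_2}\mathcal I(V(s))\,ds\le C\ep\,\big(V(s_2)-V(s_1)\big).
\]
Hence $V'\ge\mathcal I(V)/(C\ep)$ almost everywhere on $(-1,1)$.

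The function $G(t)=\int_0^td\tau/\mathcal I(\tau)$ is bounded on $[0,1]$. On the
interval $J=(-1,1)\cap(\min\varphi,\max\varphi)$ we have $0<V<1$. So $G\circ V$ is a
nondecreasing function whose derivative is at least $1/(C\ep)$ almost everywhere on
$J$. It follows that $|J|\le C\ep\,G(1)$. Since $\int_Xe^\varphi=1$, we have
$\min\varphi\le0\le\max\varphi$, and therefore
\[
\min\{1,\max\varphi\}+\min\{1,-\min\varphi\}=|J|\le C\ep .
\]
When $C\ep<1$, this gives $|\varphi|\le C\ep$. Q.E.D.

\section{The Hessian at a Contact Point}

\subsection{Two lemmas on symmetric functions}

\begin{lemma}\label{sign}
Let $y_1\ge\dots\ge y_m\ge-\delta$, where $m\le n$ and $\delta>0$. If
$y_j>2^n\delta$, then $\sigma_j(y)>0$.
\end{lemma}

\noindent{\it Proof:} There are fewer than $2^n$ monomials in $\sigma_j(y)$. Each
negative one has a negative factor, so its absolute value is at most
$\delta\,y_1\cdots y_{j-1}$. The monomial $y_1\cdots y_j$ exceeds
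$2^n\delta\,y_1\cdots y_{j-1}$. Q.E.D.

\medskip

The next lemma is a quantitative form of the classical fact that
$\sigma_{k-1}(y)=\sigma_k(y)=0$ implies $\sigma_{k+1}(y)=0$ for real $y$. Other such
forms are due to Gopalan and Yehudayoff \cite{GY} and to Tao \cite{T}.

\begin{lemma}\label{consecutive}
Let $y\in\R^m$, $m\le n$ and $k\ge1$. Suppose that at most $k$ entries of $y$ have
absolute value greater than $z\ge0$. Then
\[
|\sigma_{k+1}(y)|\le C_n\big(z\,|\sigma_k(y)|+z^2|\sigma_{k-1}(y)|\big).
\]
\end{lemma}

\noindent{\it Proof:} Order the entries so that $|y_1|\ge\dots\ge|y_m|$. The left
side vanishes if $m\le k$ or $y_{k+1}=0$. Otherwise, after decreasing $z$ and
rescaling, we may assume that $z=|y_{k+1}|=1$. Put $x_j=1/y_j$ for $j\le k$ and
$x_j=y_j$ for $j>k$, and consider
\[
p(t)=\prod_{j\le k}(t+x_j)\prod_{j>k}(1+x_jt)=\sum_jp_j(x)\,t^j .
\]
Then $p_j(x)=\sigma_j(y)/(y_1\cdots y_k)$, and $x$ lies in the compact set
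$Q=\{x\in[-1,1]^m:|x_{k+1}|=1\}$. Since $p_{k+1}$ is bounded on $Q$, it suffices to
show that $p_{k-1}$ and $p_k$ have no common zero on $Q$.

For every $x\in Q$, the polynomial $p$ has only real roots, has degree at least
$k+1$, and vanishes at $0$ to order at most $k$. If a nonconstant polynomial $q$ has
only real roots, then by Rolle's theorem so does $q'$, and any root of $q'$ of
multiplicity $d\ge2$ is a root of $q$ of multiplicity $d+1$. If $p_{k-1}=p_k=0$,
then $0$ is a multiple root of $p^{(k-1)}$. So $p$ vanishes at $0$ to order at least
$k+1$, a contradiction. Q.E.D.

\subsection{Proof of Theorem \ref{contact}}

In this proof all constants depend only on $n$, and $\delta$ is taken as small as
needed. We assume that $A\ne B$ and reach a contradiction in each of the three
cases. Order the eigenvalues of $A$ so that $\lambda_1\ge\dots\ge\lambda_n$. Since
$A\ge B$, we have $\lambda_n\ge-|B|\ge-\delta$.

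Let $W=A-B\ge0$. By \eqref{contacthyp},
\[
\int_0^1\tr\big(\{E+\kappa T_k(B+tW)\}W\big)\,dt=0 .
\]
If $|A|$ were smaller than a suitable dimensional constant, the matrix in braces
would be at least $\frac12I$, and $W$ would vanish. Hence $\lambda_1\ge c$. The two
conditions in \eqref{contacthyp} now give
\begin{equation}\label{two}
\kappa\sigma_{k+1}(\lambda)=-\sigma_1(\lambda)+O(\delta\lambda_1),\qquad
\kappa\sigma_k(\lambda|i)\ge-1-\delta\quad(1\le i\le n).
\end{equation}
As $\sigma_1(\lambda)\ge\lambda_1-n\delta$, we have in particular
\begin{equation}\label{neg}
\kappa\sigma_{k+1}(\lambda)\le-\lambda_1/2 .
\end{equation}

\medskip
\noindent{\it Step 1: the last eigenvalues are small.} Consider Euler's identity
\[
(k+1)\kappa\sigma_{k+1}(\lambda)=\sum_i\lambda_i\,\kappa\sigma_k(\lambda|i).
\]
By \eqref{two}, the terms with $\lambda_i\ge0$ have sum at least
$-\sigma_1(\lambda)-C\delta\lambda_1$, while the left side is
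$-(k+1)\sigma_1(\lambda)+O(\delta\lambda_1)$. Therefore
\begin{equation}\label{euler}
\sum_{\lambda_i<0}|\lambda_i|\,\kappa\sigma_k(\lambda|i)
\ge k\sigma_1(\lambda)-C\delta\lambda_1\ge\lambda_1/2 .
\end{equation}
The left side is at most $n|B|\,|T_k(A)|$. This gives a contradiction in case (2).

If $\kappa=1$, then $\sigma_{k+1}(\lambda)<0$ by \eqref{neg}. If $\kappa=-1$, then
\eqref{euler} shows that $\sigma_k(\lambda|i)<0$ for some $i$ with $\lambda_i<0$.
Applying Lemma \ref{sign} to $\lambda$ and to $(\lambda|i)$ respectively, we get
\begin{equation}\label{tail}
\lambda_{k+1}\le2^n\delta\ \text{ for both signs of }\kappa,\qquad
\lambda_k\le2^n\delta\ \text{ if }\kappa=-1 .
\end{equation}

\medskip
\noindent{\it Step 2: the first three eigenvalues are not small.} Estimating each
monomial gives $|\sigma_{k+1}(\lambda)|\le C\lambda_1\max\{\lambda_2,\delta\}^k$. By
\eqref{neg}, it follows that $\lambda_2\ge c$. Using \eqref{two} again,
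\begin{equation}\label{delete}
\kappa\sigma_{k+1}(\lambda|2)
=\kappa\sigma_{k+1}(\lambda)-\lambda_2\,\kappa\sigma_k(\lambda|2)
\le-\sigma_1(\lambda|2)+C\delta\lambda_1\le-\lambda_1/2 .
\end{equation}
If $k=n-1$, the left side is zero, which is a contradiction. Otherwise $n\ge3$, and
$|\sigma_{k+1}(\lambda|2)|\le C\lambda_1\max\{\lambda_3,\delta\}^k$. Hence
\begin{equation}\label{three}
\lambda_3\ge c .
\end{equation}
This contradicts \eqref{tail} if $k\le2$, or if $k=3$ and $\kappa=-1$. Case (1) is
settled.

\medskip
\noindent{\it Step 3: case (3).} Let $y=(\lambda|23)$ and
$D=-\kappa\sigma_{k+1}(y)$. We have
$\sigma_{k+1}(\lambda|2)=\sigma_{k+1}(y)+\lambda_3\sigma_k(y)$ and
$\sigma_1(\lambda|2)=\sigma_1(y)+\lambda_3$. So the first inequality in
\eqref{delete} gives
\[
D\ge\sigma_1(y)-C\delta\lambda_1+\lambda_3\big(1+\kappa\sigma_k(y)\big)
\ge\frac{\lambda_1}2+\lambda_3\big(1+\kappa\sigma_k(y)\big).
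\]
By hypothesis $1+\kappa\sigma_k(y)\ge0$. Since $\lambda_1\ge\lambda_3\ge c$, we
conclude that $D>0$ and
\[
\lambda_1+|\sigma_k(y)|\le CD .
\]
Next, divide the identity
\[
\sigma_{k+1}(\lambda)=\lambda_2\lambda_3\,\sigma_{k-1}(y)
+(\lambda_2+\lambda_3)\sigma_k(y)+\sigma_{k+1}(y)
\]
by $\lambda_2\lambda_3$. By \eqref{two} we have
$|\sigma_{k+1}(\lambda)|\le C\lambda_1$, so \eqref{three} gives
$|\sigma_{k-1}(y)|\le CD$. Finally, \eqref{tail} allows us to apply Lemma
\ref{consecutive} to $y$ with $z=2^n\delta$. We obtain $D\le C\delta D$, which is
impossible for small $\delta$. Q.E.D.

\section{Second Order Integral Estimate}

In this section we prove Theorem \ref{integral}. All constants depend only on $n$.

\subsection{An identity}

For a polynomial $\Pi$ of a Hermitian matrix, with scalar or matrix values, write
\[
[\Pi]=\Pi(A)-\Pi(B)-\frac{d}{dt}\Big|_{t=0}\Pi(B+tW).
\]
This is the part of $\Pi(B+W)$ which has degree at least two in $W$.

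By Stokes' theorem and approximation, $\int_X\sigma_j(H_h)=0$ for all $j\ge1$ and
$h\in C^2(X,\R)$. Differentiating in the direction of $g$ gives
$\int_X\tr(T_j(H_h)B)=0$. Taking $h=g+t(f-g)$ for all $t$, we deduce that
\begin{equation}\label{null}
\int_X[\sigma_j]=0,\qquad\int_X\tr([T_j]B)=0\qquad(j\ge1).
\end{equation}

Since $T_k(A)$ commutes with $A$, the formulas \eqref{newton} give
\begin{align*}
\tr(T_k(A)W^2)&=\tr(T_k(A)A^2)-2\tr(T_k(A)AB)+\tr(T_k(A)B^2)\\
&=\sigma_{k+1}(A)(\tr W-\tr B)-(k+2)\sigma_{k+2}(A)\\
&\qquad+2\tr(T_{k+1}(A)B)+\tr(T_k(A)B^2).
\end{align*}
For fixed $B$, this is an identity between polynomials in $W$. The left side has no
terms of degree less than two, so such terms can be discarded on the right. Thus
\begin{align*}
\tr(T_k(A)W^2)&=\big(\sigma_{k+1}(A)-\sigma_{k+1}(B)\big)\tr W
-[\sigma_{k+1}]\tr B-(k+2)[\sigma_{k+2}]\\
&\qquad+2\tr([T_{k+1}]B)+\tr([T_k]B^2).
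\end{align*}
Multiply by $\kappa$, add the identity $\tr W^2=(\tr W)^2-2\sigma_2(W)$, and
integrate. By \eqref{null} and $\int_X\sigma_2(W)=0$, we arrive at
\begin{equation}\label{key}
\int_X\tr\big((I+\kappa T_k(A))W^2\big)
=\int_Xr\tr W-\kappa\int_X[\sigma_{k+1}]\tr B+\kappa\int_X\tr([T_k]B^2).
\end{equation}

\subsection{Estimating the remainders}

The remainders $[\sigma_{k+1}]$ and $[T_k]$ have degrees $k+1$ and $k$ in $W$, and
we must bound them by quadratic quantities. Where $|W|\le1$, both are at most
$C|W|^2$ in norm, because $|B|\le1$.

Where $|W|>1$, we use the definition of $r$ in the form
\[
\kappa[\sigma_{k+1}]=r-\tr W-\kappa\tr(T_k(B)W).
\]
It follows that on all of $X$,
\begin{equation}\label{rem1}
\big|[\sigma_{k+1}]\big|\le|r|\,|W|+C|W|^2 .
\end{equation}
Similarly, where $|W|>1$, the hypothesis $\kappa T_k(A)\ge-I$ gives
$\kappa[T_k]\ge-C(1+|W|)I$. So there is a constant $C_1$ such that
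\[
S=\kappa[T_k]+C_1|W|^2I\ge0
\]
on all of $X$. A nonnegative matrix satisfies $|S|\le\tr S$, and
$\tr[T_k]=(n-k)[\sigma_k]$ has integral zero by \eqref{null}. Hence
$\int_X|S|\le nC_1\int_X|W|^2$, and
\begin{equation}\label{rem2}
\int_X\big|[T_k]\big|\le C\int_X|W|^2 .
\end{equation}

The left side of \eqref{key} is at least $\theta\|W\|_{L^2}^2$. Inserting
\eqref{rem1} and \eqref{rem2} on the right, and using $|B|\le\beta\le1$, we obtain
\[
\theta\|W\|_{L^2}^2\le C\|r\|_{L^2}\|W\|_{L^2}+C\beta\|W\|_{L^2}^2 .
\]
This proves Theorem \ref{integral}, and completes the proof of Theorem \ref{main}.
Q.E.D.

\subsection{Remark on the case $4\le k\le n-2$}\label{remaining}

Theorem \ref{contact} is false if none of (1), (2), (3) is assumed. Take $k=4$,
$n=6$, either sign $\kappa$, and a small $\eta>0$. Let $E=I$, $B=-2\eta I$, and
\[
A=\operatorname{diag}\big(L,\,L,\,L,\,2\kappa\eta,\,2\kappa\eta,\,
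\kappa\eta(s-1)\big).
\]
Then $\kappa\sigma_5(A)=4\kappa\eta^2sL^3+12\eta^3(s-1)L^2$. For large $L$, the
equality in \eqref{contacthyp} holds for some $s=3\kappa\eta/L+O(L^{-2})$. With this
choice $A\ge B$, and
\[
\kappa\sigma_4(\lambda|i)=4\eta^3L+O(1)\quad(i\le3),\qquad
\kappa\sigma_4(\lambda|i)\ge\eta L^3-O(L^2)\quad(i\ge4).
\]
So $E+\kappa T_4(A)>0$, although $A\ne B$.

This example concerns matrices only and does not produce a second solution of
\eqref{forms}. It shows that, in this range of $k$, ellipticity at the contact point
is not enough for the sliding argument, and that is why (a) is treated by a global
estimate. We do not know whether the lower bound $KM^{-\gamma'}$ in (a) can be
replaced by $0$ when $4\le k\le n-2$.

\begin{thebibliography}{99}

\bibitem{CHZ1} J. Chu, L. Huang and X. Zhu, \emph{The Fu-Yau equation in higher
dimensions}, Peking Math. J. 2 (2019); arXiv:1801.09351.

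\bibitem{CHZ2} J. Chu, L. Huang and X. Zhu, \emph{The Fu-Yau equation on compact
astheno-K\"ahler manifolds}, Adv. Math. 346 (2019); arXiv:1803.01475.

\bibitem{CPY} T.C. Collins, S. Picard and S.-T. Yau, \emph{The Strominger system in
the square of a K\"ahler class}, arXiv:2211.03784.

\bibitem{DST} S. Demoulini, D.M.A. Stuart and A.E. Tzavaras, \emph{Weak-strong
uniqueness of dissipative measure-valued solutions for polyconvex elastodynamics},
arXiv:1109.6686.

\bibitem{FY1} J.-X. Fu and S.-T. Yau, \emph{The theory of superstring with flux on
non-K\"ahler manifolds and the complex Monge-Amp\`ere equation}, J. Differential
Geom. 78 (2008).

\bibitem{FY2} J.-X. Fu and S.-T. Yau, \emph{A Monge-Amp\`ere type equation motivated
by string theory}, Comm. Anal. Geom. 15 (2007).

\bibitem{GY} P. Gopalan and A. Yehudayoff, \emph{Inequalities and tail bounds for
elementary symmetric polynomial with applications}, arXiv:1402.3543.

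\bibitem{LY} J. Li and S.-T. Yau, \emph{The existence of supersymmetric string
theory with torsion}, J. Differential Geom. 70 (2005).

\bibitem{PPZneg} D.H. Phong, S. Picard and X. Zhang, \emph{The Fu-Yau equation with
negative slope parameter}, Invent. Math. 209 (2017); arXiv:1602.08838.

\bibitem{PPZ} D.H. Phong, S. Picard and X. Zhang, \emph{Fu-Yau Hessian equations},
J. Differential Geom. 118 (2021); arXiv:1801.09842. Numbering refers to the arXiv
version of January 2018.

\bibitem{R} R.C. Reilly, \emph{On the Hessian of a function and the curvatures of
its graph}, Michigan Math. J. 20 (1973).

\bibitem{SS} J. Sivaloganathan and S.J. Spector, \emph{On the uniqueness of energy
minimizers in finite elasticity}, J. Elasticity 133 (2018).

\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola
Norm. Sup. Pisa Cl. Sci. (4) 3 (1976).

\bibitem{T} T. Tao, \emph{A Maclaurin type inequality}, arXiv:2310.05328.

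\end{thebibliography}

\end{document}
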